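\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\Prym}{\mathcal P}
\newcommand{\Gr}{G^{\mathrm{red}}}
\newcommand{\tC}{\tilde C}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Spectral transform for Ising models on arbitrary torus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend George's spectral transform for the ferromagnetic Ising model from minimal graphs to all graphs in a torus. We determine its image and show that its fibers are open cells. We also prove that the spectral curve, together with a point of its Prym variety modulo shifts at infinity, is a complete invariant of Ising models up to moves. Local moves do not suffice for this, and the missing move is a limit of Y-$\Delta$ moves.
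\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a graph embedded in a torus $\T$ so that its faces are disks. We allow loops, multiple edges and leaves. An \textit{Ising model} on $G$ is a choice of positive couplings $J\in\I_G:=\R_{>0}^{E(G)}$. Replacing each edge by a weighted square gives a dimer model on a bipartite graph $G^\square$ \cite{FW,Dub,BdT}. For each of the four \textit{Kasteleyn signs} $[\kappa]$, this dimer model has a characteristic polynomial $P(z,w)$. Its zero set, the \textit{spectral curve} $C$, is a Harnack curve invariant under $\sigma(z,w)=(z^{-1},w^{-1})$.

Building on Kenyon and Okounkov \cite{KO}, George \cite{Geo} proved that if $G$ is \textit{minimal}, then $(J,[\kappa])$ is equivalent to a triple $(C,\Theta,\nu)$. Here $\Theta$ lies in the set $\Prym(C)$ of points of the Prym variety of $C$ given by standard divisors, and $\nu$ labels the points at infinity of $C$ by the zig-zag paths of $G$. In this paper we remove the minimality hypothesis.

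One cannot do this just by simplifying $G$ with local moves (Y-$\Delta$ moves, series and parallel reductions, and removal of leaves and loops). These only lead to a \textit{reduced} graph $\Gr$, in which the homology class of a zig-zag path $\alpha$ is $k_\alpha$ times a primitive vector, possibly with $k_\alpha>1$. This already happens for a graph with five edges (Example~\ref{ex}). We introduce a nonlocal move, \textit{unwinding}, which splits $\alpha$ into $k_\alpha$ primitive paths.

Let $\tC$ be the normalization of $C$, and let $\Lambda_C\subset\Pic(\tC)$ be generated by the classes $p-\sigma(p)$ with $p$ at infinity. In Section~\ref{sec:class} we attach to every $(G,J,[\kappa])$, without making any choices, a \textit{spectral class} $\theta\in\Pic(\tC)/\Lambda_C$. Our first result is the following.

\begin{theorem}\label{thm:A}
Let $G$ be any graph in $\T$, and let $\Gr$ be a reduced graph obtained from it by local moves. The Newton polygon $N$ of $P$ depends only on $G$, and $d:=|E(G)|-\Area(N)\geq0$. There is a bijection between the following sets of data.
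\begin{enumerate}
\item[\bf Data A.]
\begin{enumerate}
\item Couplings $J\in\I_G$.
\item A Kasteleyn sign $[\kappa]$ on $G^\square$.
\end{enumerate}
\item[\bf Data B.]
\begin{enumerate}
\item A symmetric Harnack curve $C$ with Newton polygon $N$.
\item A point $\Theta\in\Prym(C)$.
\item For each zig-zag path $\alpha$ of $\Gr$, a set $\nu(\alpha)$ of $k_\alpha$ distinct points at infinity belonging to the side of $N$ directed along $\alpha$. We require that $\nu(\overline\alpha)=\sigma(\nu(\alpha))$ and that each point lie in as many sets as its multiplicity.
\item A point $\xi\in\R^d$.
\end{enumerate}
\end{enumerate}
Under this bijection, $C$ is the spectral curve and $\Theta$ represents the spectral class. The fibers of $(J,[\kappa])\mapsto(C,\Theta,\nu)$ are real-analytic submanifolds diffeomorphic to $\R^d$.
\end{theorem}

For minimal $G$ this is the bijection of \cite{Geo}. In general it depends on a sequence of moves and a base point, but $(C,\theta)$ does not. Our second result says that $(C,\theta)$ is a complete invariant.

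\begin{theorem}\label{thm:B}
Two Ising models with Kasteleyn signs, on arbitrary graphs in $\T$, have the same spectral curve and spectral class if and only if they are related by finitely many local moves, dualities, unwindings and their inverses. The pairs $(C,\theta)$ that occur are exactly those with $C$ a symmetric Harnack curve and $\theta\in\Prym(C)/\Lambda_C$.
\end{theorem}

\begin{corollary}\label{cor}
Let $G$, $\Gr$ and $N$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item The map $(J,[\kappa])\mapsto(C,\Theta,\nu)$ is injective if and only if $G$ is minimal.
\item A pair $(C,\theta)$ as in Theorem~\ref{thm:B} comes from $G$ if and only if $C$ has Newton polygon $N$ and, for each side of $N$, the partition formed by the multiplicities of the points at infinity is dominated by the conjugate of the partition formed by the $k_\alpha$ of that side.
\item Local moves and their inverses can turn $G$ into a minimal graph if and only if all $k_\alpha$ equal $1$.
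\end{enumerate}
\end{corollary}

The closest earlier result is George's theorem, which we use as an input. De Tili\`ere and Rey \cite{dTR} classified models with couplings of either sign on isoradial graphs when the curve has genus one. We treat all graphs and all genera, but only positive couplings.

The combinatorics of non-minimal graphs has been studied before. Chang, Cossarini and Erickson \cite{CCE} showed that local moves cannot lower the number of edges of a reduced graph, and Galashin and George \cite{GG} classified the analogous bipartite graphs. Theorem~5.4 of \cite{GK} includes the assertion that every torus graph reduces to a minimal one. This fails if minimality is understood, as here and in \cite{Geo}, to force primitive zig-zag paths. We use only the other part of that theorem. We are not aware of an earlier description of the image or the fibers of the spectral transform for non-minimal graphs.

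Pushing a crossing around a cylinder is an idea of Lam and Pylyavskyy \cite{LP1,LP2}, who obtain $R$-matrices from the fixed points of this operation; see also \cite{GR}. They also consider limits of braid moves in \cite{LP3}. We iterate the operation. The iteration sorts the eigenvalues of an oscillatory matrix, as in Rutishauser's LR algorithm \cite{Rut}, and the fibers in Theorem~\ref{thm:A} come from its stable manifolds.

\section{Background on the Ising model}

\subsection{Zig-zag paths}
We consider graphs up to isotopy. The medial graph of $G$ has a four-valent \textit{crossing} on each edge of $G$. We call its edges \textit{legs} and its faces \textit{regions}. Each region contains a vertex of $G$ or lies in a face of $G$. Going straight at every crossing splits the medial graph into closed curves called \textit{strands}. A \textit{zig-zag path} $\alpha$ is an oriented strand, and $\overline\alpha$ is its reverse.

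At the crossing on an edge $e$, give the two angles in faces of $G$ the \textit{parameter} $t=2J_e$. Give the other two angles the parameter $t^*$ defined by $\sinh t\,\sinh t^*=1$. Kramers--Wannier \textit{duality} keeps the medial graph and the parameters, and exchanges the two types of regions. The \textit{weight} of $\alpha$ is
\begin{equation}\label{eq:X}
X_\alpha:=\prod\frac1{\sinh t}.
\end{equation}
The product is over the passages of $\alpha$ through crossings, and $t$ is the parameter of the angle ahead of $\alpha$ and to its right. Note that $X_{\overline\alpha}=X_\alpha$.

\subsection{Local moves}
Suppose that in a disk the medial graph is a \textit{wiring diagram}: it consists of $n$ wires running from left to right, whose positions are numbered from the bottom. To a crossing at \textit{level} $i$, that is, between positions $i$ and $i+1$, we assign the matrix
\[
g_i(t):=I_{i-1}\oplus\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}\oplus I_{n-i-1},
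\]
where $t$ is the parameter of its west angle (compare \cite{GP}). The \textit{transfer matrix} is the product of these matrices from left to right. We name a wiring diagram by this product. There are three \textit{local moves}.
\begin{enumerate}
\item Remove a monogon region together with its crossing. This deletes a leaf or a loop of $G$.
\item Replace $g_1(t_1)g_1(t_2)$ by $g_1(t_1+t_2)$. This is a series or parallel reduction.
\item Replace $g_1(t)g_2(b)g_1(a)$ by $g_2(b')g_1(a')g_2(t')$ or conversely, where
\begin{equation}\label{eq:yd}
\begin{gathered}
\cosh a'=\cosh a\cosh t+\sinh a\sinh t\cosh b,\\
\sinh b'=\frac{\sinh a\sinh b}{\sinh a'},\qquad \sinh t'=\frac{\sinh t\sinh b}{\sinh a'}.
\end{gathered}
\end{equation}
This is the Y-$\Delta$ move \cite[Chapter 6]{Bax}.
\end{enumerate}
Moves (2) and (3) preserve the transfer matrix. The Y-$\Delta$ move is a real-analytic diffeomorphism on parameters, and by \eqref{eq:yd} it preserves every $X_\alpha$. After any local move the regions are still disks.

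\subsection{Reduced and minimal graphs}
If $[\alpha]\neq0$, write $[\alpha]\in H_1(\T,\mathbb Z)=\mathbb Z^2$ as $k_\alpha\geq1$ times a primitive vector. We call $G$ \textit{reduced} if no strand is null-homologous, distinct strands $\alpha,\beta$ cross exactly $|\det([\alpha],[\beta])|$ times, and each $\alpha$ crosses itself exactly $k_\alpha-1$ times. These are the least numbers of crossings possible in the given homotopy classes.

A graph is \textit{minimal} if it is reduced and all $k_\alpha=1$. Equivalently, the strands lift to simple unbounded curves in the plane, any two of which cross at most once. In that case the vectors $[\alpha]$ form the boundary of an integral polygon $N_G=-N_G$, and the area formula for zonotopes gives $|E(G)|=\Area(N_G)$.

\begin{lemma}\label{lem:red}
Local moves turn any $G$ into a reduced graph $\Gr$. They induce the first component of a real-analytic diffeomorphism $\I_G\cong\I_{\Gr}\times\R^{|E(G)|-|E(\Gr)|}$.
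\end{lemma}
\begin{proof}
We follow \cite[Section 3]{CCE}. De Graaf and Schrijver \cite{dGS} proved that any generic system of closed curves on a surface can be made minimally crossing by Reidemeister moves that never increase the number of crossings. So if $G$ is not reduced, some Y-$\Delta$ moves create a monogon or bigon region. Apply move (1) or (2), retain $t$ or $t_1/t_2$ as an extra coordinate in $\R_{>0}\cong\R$, and use induction on the number of edges.
\end{proof}

\begin{theorem}[{\cite{Sch}, \cite[Theorem 5.4]{GK}}]\label{thm:GK}
Minimal graphs with the same polygon $N_G$ are related by Y-$\Delta$ moves and duality.
\end{theorem}

\section{Background on the dimer model}

\subsection{The Kasteleyn matrix}
To obtain $G^\square$, replace each crossing by a square with one vertex on each half-leg. Legs have weight $1$. The side of a square facing an angle with parameter $t$ has weight $\tanh t$, so the two adjacent sides have weight $\sech t$. The vertices are colored as in \cite[Figure 1]{Geo}, and duality reverses all colors.

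A \textit{Kasteleyn sign} $\kappa$ assigns $\pm1$ to the edges so that the product around a face of length $2r$ is $(-1)^{r+1}$. Its gauge classes $[\kappa]$ form a torsor for $H^1(\T,\{\pm1\})$. We also give each edge a monomial recording its intersections with two cycles generating $H_1(\T,\mathbb Z)$, chosen to avoid the squares.

Each leg has one white and one black end, so we index both the rows (white) and the columns (black) of the Kasteleyn matrix by legs. Then
\[
K(z,w)=\epsilon+R,\qquad P:=\det K.
\]
Here $\epsilon$ is the diagonal matrix of signed monomials $\epsilon_c$ on the legs $c$. The constant matrix $R$ comes from the squares, and it is orthogonal because $\tanh^2t+\sech^2t=1$. Hence the Kasteleyn matrix of the dual model is
\begin{equation}\label{eq:dual}
K^\dagger:=K(z^{-1},w^{-1})^T=\epsilon^{-1}+R^{-1}=\epsilon^{-1}KR^{-1}.
\end{equation}
Let $M$ be the cokernel of $K$. This is the $\R[z^{\pm1},w^{\pm1}]$-module with one generator $x_c$ for each leg and relations $xK=0$, where $x=(x_c)$ is a row vector.

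\subsection{Harnack curves}
We view a curve $C=\{P=0\}$ in the toric surface of its two-dimensional Newton polygon. Points outside $(\mathbb C^\times)^2$ are \textit{at infinity}, and each belongs to a side of the polygon. We use the following facts about Harnack curves \cite{MR,KO}; see also \cite[Section 3.5]{Geo}.

The polynomial $P$ is irreducible, and $(z,w)\mapsto(|z|,|w|)$ is at most two-to-one on $C$. The singularities in $(\mathbb C^\times)^2$ are isolated real nodes. If $\tC$ has genus $\tilde g$, then it has $\tilde g+1$ real ovals, one of which contains all the points at infinity. A \textit{standard divisor} consists of one point on each of the other ovals. Standard divisors map bijectively onto a connected component of the real part of $\Pic^{\tilde g}(\tC)$.

We call $C$ \textit{symmetric} if its Newton polygon is centered at the origin and $\sigma(C)=C$. In that case, for a point $p$ at infinity, put
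\[
\Prym(C):=\{[D-p]: D\text{ standard},\ D+\sigma(D)\sim K_{\tC}+p+\sigma(p)\}\subset\Pic(\tC).
\]
This set lies in a translate of the Prym variety. Since the points at infinity lie on one oval, it is independent of $p$ and stable under $\Lambda_C$.

\begin{lemma}\label{lem:inf}
Let $C$ be a Harnack curve. Choose monomial coordinates in which a given side corresponds to $z=0$, and write $P=P_0(w)+zP_1(w)+\cdots$. Then distinct nonzero roots of $P_0$ have distinct absolute values, and $P_1$ does not vanish at them.
\end{lemma}
\begin{proof}
A branch of $C$ at $(0,w_*)$ has the form $z=s^p$, $\log(w/w_*)=as^q+\cdots$ with $a\neq0$. For small $\varepsilon$, it contains at least $2q$ points with $|z|=\varepsilon$ and $|w|=|w_*|$. By the two-to-one property, there is only one branch with the given $|w_*|$, and it has $q=1$. So $P(z,w_*)$ has a simple zero at $z=0$.
\end{proof}

In particular, $C$ is smooth at infinity. The \textit{multiplicity} of a point at infinity is the multiplicity of the corresponding root of $P_0$.

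\subsection{The spectral transform for minimal graphs}\label{sec:min}
Let $G$ be minimal. The following facts hold for all positive weights on $G^\square$. They come from \cite{KOS,KO,GK,GGK,BCdT} and are collected in \cite[Section 3.5]{Geo}.
\begin{enumerate}
\item[(a)] The curve $C$ is Harnack with Newton polygon $N_G$. The zig-zag paths of class $(i,j)$ label, with multiplicity, the points at infinity of the side with direction $(i,j)$. The path $\alpha$ labels the point $\nu(\alpha)$ at which $|z^iw^j|=X_\alpha^{-1}$. Here $X_\alpha$ is the alternating product of the weights along the corresponding zig-zag path of $G^\square$. For Ising weights it equals \eqref{eq:X}.
\item[(b)] The row or column of the adjugate of $K$ indexed by a vertex $\mathrm v$ vanishes at the nodes of $C$. Its other zeros on $C\cap(\mathbb C^\times)^2$ form a standard divisor $D_{\mathrm v}$.
\item[(c)] If $\beta,\gamma$ are the zig-zag paths through an edge $\{\mathrm b,\mathrm w\}$, then $D_{\mathrm b}+D_{\mathrm w}\sim K_{\tC}+\nu(\beta)+\nu(\gamma)$.
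\end{enumerate}

Write $D_c$ for the divisor of the white end of a leg $c$. For a region $F$, choose a leg $c$ on its boundary, and let $\alpha$ be the zig-zag path along $c$ that has $F$ on its left. Set
\[
\Theta_F:=[D_c-\nu(\alpha)].
\]
Applying (c) to the two boundary edges of $F$ at a black vertex shows that $\Theta_F$ does not depend on $c$. If $F'$ is the region on the other side of $c$, then
\begin{equation}\label{eq:shift}
\Theta_{F'}=\Theta_F+\nu(\alpha)-\nu(\overline\alpha).
\end{equation}
In this notation, George's theorem reads as follows.

\begin{theorem}[{\cite[Theorems 1.2 and 6.1]{Geo}}]\label{thm:geo}
Let $G$ be minimal and let $F$ be a region. The map $(J,[\kappa])\mapsto(C,\Theta_F,\nu)$ is a bijection onto the set of triples in which $C$ is a symmetric Harnack curve with Newton polygon $N_G$, $\Theta_F\in\Prym(C)$, and $\nu$ labels the points at infinity of each side, with multiplicity, by the zig-zag paths of that side so that $\nu(\overline\alpha)=\sigma(\nu(\alpha))$.
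\end{theorem}

\section{Transfer matrices}

Consider a move between Ising models on two graphs that share a set of \textit{outer} legs. We call the move \textit{faithful} if it comes with a bijection of Kasteleyn signs such that, in suitable gauges, the following hold.
\begin{enumerate}
\item[(F1)] If arbitrary positive weights are put on the outer legs, then the two characteristic polynomials differ by a nonzero constant independent of these weights.
\item[(F2)] There is an isomorphism between the two modules $M$ that matches the generators $x_c$ of the outer legs.
\end{enumerate}

Give the white end of a leg $c$ the \textit{value} $x_c$, and its black end the value $\epsilon_cx_c$.

\begin{lemma}\label{lem:wire}
Suppose that the medial graph in a disk is a wiring diagram that uses every level and has transfer matrix $T$. There is a gauge in which the relations $xK=0$ at the black vertices in the disk are equivalent, by constant row operations, to the following. The row vector of output values is the row vector of input values times $T$, and each inner value is a constant linear form in the inputs.

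Replacing the diagram by another one that uses every level and has the same transfer matrix is faithful, the outer legs being those not contained in the disk.
\end{lemma}
\begin{proof}
Make all monomials inside the disk trivial. Put the sign $+1$ on inner legs and on west sides of squares, and $-1$ on the other sides. The Kasteleyn condition holds at the squares. For a region inside the disk, it says that the region contains an odd number of west angles, and there is exactly one. Therefore $\kappa$ is gauge equivalent to this choice inside the disk.

At a crossing, let $v_1,v_2$ be the lower and upper input values, and $v_1',v_2'$ the output values. If the southwest vertex is black, the two relations are
\[
v_1+v_2\tanh t-v_1'\sech t=0,\qquad v_2'-v_1'\tanh t-v_2\sech t=0.
\]
Otherwise they are the same with the indices exchanged. In both cases they are equivalent to $(v_1',v_2')=(v_1,v_2)g_1(t)$, which proves the first claim.

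A chamber meeting the boundary of the disk contains one west angle if it lies between two consecutive inputs, and none otherwise. So a replacement that keeps the outer signs preserves the Kasteleyn condition. This commutes with the action of $H^1(\T,\{\pm1\})$, and hence gives a bijection of Kasteleyn signs. Eliminating the inner values gives the same linear system for both diagrams, which proves (F1) and (F2).
\end{proof}

The relations at a crossing are the well-known propagation equation for Ising fermions; see \cite{CCK}.

\begin{lemma}\label{lem:local}
Local moves are faithful.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:wire} covers moves (2) and (3). For move (1), draw the monogon at the west angle and gauge the square as above. The Kasteleyn condition gives the loop the sign $+1$, so $v_1=v_2$ and $v_1'=v_2'=e^tv_1$. Eliminating these values joins the two eastern legs into one leg carrying the product of their signed monomials. We identify it with the one whose white end survives, and count all surviving legs as outer. Each angle lost by a surviving region had sign $-1$, so the Kasteleyn condition is preserved.
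\end{proof}

\section{Unwinding}

Let $k\geq2$ and $m\geq1$. A \textit{cable} is a noncontractible annulus $A\subset\T$ in which the medial graph is obtained from the wiring diagram
\begin{equation}\label{eq:cable}
T=g_1(t_1)\cdots g_{k-1}(t_{k-1})\prod_{r=1}^m\Big(g_{r+k-1}(b_{r,k})\cdots g_{r+1}(b_{r,2})\,g_r(b_{r,1})\Big)
\end{equation}
on $k+m$ wires by gluing the inputs $1,\dots,k$ to the outputs $m+1,\dots,m+k$ along a \textit{seam}. Thus one strand winds $k$ times around $A$, and $m$ disjoint \textit{arcs} cross $A$. We call the first $k-1$ crossings \textit{rungs}.

Smoothing the rungs horizontally corresponds to setting $t_j=0$. It gives a graph $G'$, whose faces are disks, in which the winding strand is replaced by $k$ parallel \textit{lanes}. Lane $j$ has weight $\lambda_j^{-1}$, where
\[
\lambda_j:=\prod_{r=1}^m\sinh b_{r,j}.
\]
Rotating a cable by a half turn gives a cable with the lanes in the opposite order.

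\begin{lemma}\label{lem:cable}
Let $\alpha$ be a strand of a reduced graph with $k:=k_\alpha\geq2$. After Y-$\Delta$ moves, $\alpha$ is the winding strand of a cable.
\end{lemma}
\begin{proof}
Orient $\alpha$ and smooth its $k-1$ self-crossings along the orientation. This gives at most $k$ disjoint simple closed curves. Their classes are zero or equal up to sign to one primitive vector, and they sum to $[\alpha]$. So there are exactly $k$ of them, each of class $[\alpha]/k$. Since $\alpha$ is connected, the $k-1$ crossings join these lanes in a tree. We can therefore number the lanes so that the strip $A_j$ between lanes $j$ and $j+1$ contains exactly one rung $q_j$, for $1\leq j<k$. Cutting $A_j$ at $q_j$ gives a disk.

Another strand parallel to $\alpha$ misses $\alpha$ and is noncontractible, so it misses the strips. A strand not parallel to $\alpha$ crosses it always with the same sign. It therefore meets $\bigcup A_j$ in arcs that cross all the lanes in order. There is at least one arc, because the regions are disks. In each disk $A_j\setminus q_j$ the arcs are simple and cross pairwise at most once, since otherwise straightening them would lower the number of crossings.

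Suppose that no arcs cross each other in $A_i,\dots,A_{k-1}$. A Y-$\Delta$ move takes $q_i$ forward past the next arc unless $q_{i-1}$ or $q_{i+1}$ is \textit{in the way}, meaning that it lies between $q_i$ and that arc. If $q_{i+1}$ is in the way, then $q_i$ is not in the way of $q_{i+1}$. By descending induction on $i$, we obtain:
\begin{itemize}
\item[$(*)$] If $q_{i-1}$ is not in the way, then $q_i$ can be moved past the next arc by Y-$\Delta$ moves that move only $q_i,\dots,q_{k-1}$. The same holds backward.
\end{itemize}

Let $n_j$ be the number of crossings between arcs in $A_j$, and suppose that $j$ is the largest index with $n_j>0$. In the disk $A_j\setminus q_j$, consider the pairs of arcs $(\beta,\gamma)$ such that the first crossing along $\beta$, starting from lane $j+1$, is with $\gamma$. Choose a pair whose endpoints on lane $j+1$ are closest. Then $\beta$, $\gamma$ and lane $j+1$ bound a triangle that no arc enters. Indeed, an entering arc would cross $\gamma$ and end on the base of the triangle, so the first crossing along $\gamma$ would give a closer pair.

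The rung $q_j$ is not on the base. If $q_{j+1}$ is on the base, remove it using $(*)$. A Y-$\Delta$ move now takes the crossing of $\beta$ and $\gamma$ over lane $j+1$, which lowers $\sum_i(k-i)n_i$. Repeating this, we make the arcs disjoint in $\bigcup A_j$. Finally, for $i=2,\dots,k-1$ in turn, use $(*)$ to move $q_i$ backward until $q_{i-1}$ is in the way. The result is \eqref{eq:cable}.
\end{proof}

Given a cable in $G$, push the last rung through all $m$ arcs by Y-$\Delta$ moves, and slide it across the seam so that it becomes the first rung. Doing this for the rungs $k-1,\dots,1$ in turn restores the original diagram. This defines a real-analytic diffeomorphism $\Phi:\I_G\to\I_G$. Let
\[
U:=\{\lambda_1>\dots>\lambda_k\}\subset\I_{G'}.
\]

\begin{proposition}\label{prop:unwind}
For every $J\in\I_G$, the rung parameters of $\Phi^n(J)$ tend to $0$, and the other parameters converge to a point $\pi(J)\in U$. Moreover:
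\begin{enumerate}
\item The move $J\mapsto\pi(J)$ is faithful, the outer legs being those not contained in $A$. It preserves the weights of all strands other than the winding strand.
\item The map $\pi$ is the first component of a real-analytic diffeomorphism $\I_G\cong U\times\R_{>0}^{k-1}$.
\end{enumerate}
\end{proposition}

We call the move $(G,J)\mapsto(G',\pi(J))$ \textit{unwinding}.

\begin{proof}
\textit{Convergence.} Put $L_j:=\lambda_1\cdots\lambda_j$. Pushing rung $j$, with current parameter $t$, through arc $r$ is the move \eqref{eq:yd} with $a=b_{r,j}$ and $b=b_{r,j+1}$. Since $a'\geq a+t$, it multiplies $\sinh b_{r,j}$ by $e^\delta$ and $\sinh b_{r,j+1}$ by $e^{-\delta}$, where
\[
e^\delta\geq\frac{\sinh(a+t)}{\sinh a}\geq e^t.
\]
So it multiplies $L_j$ by $e^\delta$ and fixes the other $L_i$.

Let $B$ be the submatrix of $T$ with rows $1,\dots,k$ and columns $m+1,\dots,m+k$. Then
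\[
B=g_1(t_1)\cdots g_{k-1}(t_{k-1})B_1\cdots B_m,
\]
where $B_r$ is the submatrix of $g_k(b_{r,k})\cdots g_1(b_{r,1})$ with rows $1,\dots,k$ and columns $2,\dots,k+1$. The matrix $B_r$ is lower triangular with diagonal entries $\sinh b_{r,j}$. All the factors of $B$ are totally nonnegative, and the principal minors of $g_i(t)$ are at least $1$. By the Cauchy--Binet formula, $L_j$ is at most the sum of the principal $j\times j$ minors of $B$.

Y-$\Delta$ moves preserve $T$. Sliding a rung with parameter $t'$ across the seam replaces $T$ by $g_j(t')\,T\,g_{m+j}(t')^{-1}$, and so conjugates $B$. Hence the above bound on $L_j$ is the same for all $\Phi^n(J)$, and the sum of $\delta$ over all the moves is finite. It follows that every $\log\sinh b_{r,j}$ converges to a finite limit, and that the sum of all values ever taken by the rung parameters is finite.

\smallskip
\textit{Faithfulness.} The transfer matrix of $\Phi^n(J)$ is $(h_n\oplus I_m)\,T\,(I_m\oplus h_n^{-1})$, where $h_n$ is a product of matrices $g_j(t')$. By summability, $h_n$ converges to some $h\in GL_k(\R)$. So the transfer matrix of $\pi(J)$ is
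\begin{equation}\label{eq:Tinf}
T_\infty=(h\oplus I_m)\,T\,(I_m\oplus h^{-1}).
\end{equation}
Apply Lemma~\ref{lem:wire} to $A$ cut along the seam. Each region meeting the seam contains exactly one west angle, so the Kasteleyn condition forces all seam legs to have the same sign. Let $v$ be the vector of input values at the seam. The relations in $A$ then read
\begin{equation}\label{eq:rel}
(v,v_{\mathrm{in}})\,T=(v_{\mathrm{out}},\eta v).
\end{equation}
Here $v_{\mathrm{in}}$ and $v_{\mathrm{out}}$ are the values at the ends of the arcs, and $\eta$ is a nonconstant signed monomial.

The diagram without rungs still uses every level. So keeping the signs on the outer legs and the seam gives a Kasteleyn sign for $G'$, whose relations are \eqref{eq:rel} with $T_\infty$ in place of $T$. By \eqref{eq:Tinf}, the substitution $v\mapsto vh^{-1}$ and constant row operations take one system to the other. This proves (F1) and (F2). The weights of the other strands are preserved by each Y-$\Delta$ move, hence in the limit. This proves (1).

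\smallskip
\textit{The limit lies in $U$.} The matrix $B$ is invertible and totally nonnegative, and its entries next to the diagonal are positive. By the theorem of Gantmacher and Krein on oscillatory matrices \cite[Chapter II]{GaK}, its eigenvalues are distinct. By \eqref{eq:Tinf}, $hBh^{-1}$ is triangular with diagonal entries $\lambda_j(\pi(J))$. So these numbers are distinct.

Use the coordinates $J=(y,u)$, where $u_j=\sinh t_j$ and $y\in\I_{G'}$ lists the other parameters. By \eqref{eq:yd}, $\Phi$ extends analytically to a neighborhood of the set where all $u_j\geq0$, and
\[
\Phi(y,u)=\big(y+O(|u|),\ (\mu_j(y,u)\,u_j)_j\big),\qquad \mu_j>0,\qquad \mu_j(y,0)=\frac{\lambda_{j+1}(y)}{\lambda_j(y)}.
\]
Along the orbit of $J$, the coordinate $u_j$ is positive and tends to $0$. Thus $\mu_j(\pi(J),0)\leq1$. Equality is excluded by distinctness, so $\pi(J)\in U$.

\smallskip
\textit{The product structure.} We use Koenigs's method of linearization. Fix $y_0\in U$. On a complex neighborhood of $(y_0,0)$ we have $|\mu_j|\leq q<1$. For $J=(y,u)$ in a smaller neighborhood, the iterates stay in the first one, and $\Phi^n(J)=(\pi(J),0)+O(q^n|u|)$ uniformly. Therefore $\pi$ and
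\[
\xi_j(J):=u_j\prod_{n\geq0}\frac{\mu_j(\Phi^n(J))}{\mu_j(\pi(J),0)}
\]
are holomorphic there. We have $\pi(y,0)=y$ and $\xi_j=u_j(1+O(|u|))$. So $\Psi:=(\pi,\xi)$ is a diffeomorphism near $(y_0,0)$, and it preserves the signs of the last $k-1$ coordinates.

Every orbit in $\I_G$ enters such a neighborhood. The same formulas therefore define $\Psi:\I_G\to U\times\R_{>0}^{k-1}$, and
\[
\Psi\circ\Phi=\Phi_0\circ\Psi,\qquad\text{where }\ \Phi_0(y,\xi):=\big(y,(\mu_j(y,0)\,\xi_j)_j\big).
\]
Since $\Psi=\Phi_0^{-n}\Psi\Phi^n$, it is a local real-analytic diffeomorphism everywhere.

If $\Psi(J)=\Psi(J')$, then the two orbits converge to the same point $(y,0)$. Injectivity near that point gives $\Phi^n(J)=\Phi^n(J')$ for large $n$, so $J=J'$. Given $(y,\xi)\in U\times\R_{>0}^{k-1}$, the points $\Phi_0^n(y,\xi)$ tend to $(y,0)$. So one of them equals $\Psi(J)$ for some $J\in\I_G$, and then $(y,\xi)=\Psi(\Phi^{-n}(J))$. This proves (2).
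\end{proof}

\begin{proposition}\label{prop:min}
Let $\Gr$ be a reduced graph obtained from $G$ by local moves. There is a minimal graph $G_0$ that has $k_\alpha$ strands $\alpha_1,\dots,\alpha_{k_\alpha}$ of class $[\alpha]/k_\alpha$ for each strand $\alpha$ of $\Gr$, and there is a real-analytic diffeomorphism
\[
\I_G\cong U_0\times\R^{|E(G)|-|E(G_0)|},\qquad U_0:=\{X_{\alpha_1}<\dots<X_{\alpha_{k_\alpha}}\text{ for all }\alpha\}\subset\I_{G_0}.
\]
Its first component is a composition of local moves and unwindings.
\end{proposition}
\begin{proof}
Start from Lemma~\ref{lem:red}. Apply Lemma~\ref{lem:cable} and Proposition~\ref{prop:unwind} to each strand with $k_\alpha\geq2$ in turn. Both steps keep the graph reduced. They also preserve the weights of the lanes produced earlier, so the inequalities obtained earlier are unaffected.
\end{proof}

\begin{example}\label{ex}
In $\R^2/\mathbb Z^2$, join $(0,0)$ to $(\frac12,\frac12)$ by four diagonal edges, and add a vertical loop at $(0,0)$. This graph is reduced. It has two strands of class $(0,1)$, and one strand of class $(2,0)$ that forms a cable with $k=m=2$. Here $N=[-1,1]^2$ and $d=1$. We have
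\[
\det B=\lambda_1\lambda_2,\qquad \operatorname{tr}B=(\lambda_1+\lambda_2)\cosh t_1+(B_1B_2)_{21}\sinh t_1>2\sqrt{\det B}.
\]
Unwinding deletes the loop and changes the other four couplings so that $\lambda_1,\lambda_2$ become the eigenvalues of $B$. In particular, the two points at infinity on a horizontal side of $N$ never coincide. For the minimal graph without the loop, they can.
\end{example}

\section{The spectral class}\label{sec:class}

Let $(G,J,[\kappa])$ be arbitrary. By Proposition~\ref{prop:min} and (F1), its spectral curve is that of a minimal graph, so it is a symmetric Harnack curve. Let $\tC^\circ$ be $\tC$ without its points at infinity. From now on, $x=(x_c)$ denotes a nonzero row vector of meromorphic functions on $\tC$ with $xK=0$. It is unique up to a common factor. Define a divisor on $\tC^\circ$ by
\[
D(x):=-\min_c\dv(x_c)\big|_{\tC^\circ}.
\]
Consider the matrix of meromorphic differentials on $\tC$ given by the Poincar\'e residue
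\[
\Omega:=\operatorname{Res}_C\Big(\epsilon K^{-1}\,\frac{dz\wedge dw}{zw}\Big).
\]
If the leg $c$ is given a variable weight $\tau$, then
\begin{equation}\label{eq:tau}
(\epsilon K^{-1})_{cc}=\partial_\tau\log P\,\big|_{\tau=1}.
\end{equation}
By \eqref{eq:dual},
\begin{equation}\label{eq:skew}
\sigma^*(\epsilon K^{-1})^T=(K^\dagger)^{-1}\epsilon^{-1}=RK^{-1}=I-\epsilon K^{-1}.
\end{equation}
Since $\sigma$ preserves the $2$-form, $\sigma^*\Omega^T=-\Omega$. Also $\Omega\neq0$ and $\Omega K=0$, so the rows of $\Omega$ are multiples of $x$. These facts give
\begin{equation}\label{eq:rho}
\Omega_{cc'}=\sigma^*(x_c)\,x_{c'}\,\rho
\end{equation}
for a nonzero meromorphic differential $\rho$ with $\sigma^*\rho=-\rho$.

The involution $\sigma$ fixes no point at infinity. So the part of $\dv\rho$ at infinity can be written as $Y+\sigma(Y)$, with $Y$ supported at infinity and unique modulo the divisors $p-\sigma(p)$. We define the \textit{spectral class} to be
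\[
\theta:=[D(x)+Y]\in\Pic(\tC)/\Lambda_C.
\]
Replacing $x$ by $fx$ divides $\rho$ by $f\,\sigma^*f$ and subtracts $\dv f$ from $D(x)+Y$. A change of gauge multiplies each $x_c$ by a signed monomial, which changes neither $D(x)$ nor $\rho$. Thus $\theta$ is well defined.

\begin{lemma}\label{lem:inv}
Local moves, unwinding and duality preserve $(C,\theta)$.
\end{lemma}
\begin{proof}
For a faithful move, (F1) shows that $C$ is preserved. View $x$ as a homomorphism from $M$ to the function field of $\tC$, and transport it by (F2). The divisor $D(x)$ depends only on the image of $M$, so it is preserved. By (F1) and \eqref{eq:tau}, so is $\Omega_{cc}$ for each outer leg $c$. Hence $\rho$ is preserved, provided that $x_c\neq0$ for some outer leg.

For a local move such a leg exists, because the other values are linear combinations of the outer ones. For unwinding, if all outer values vanished, then \eqref{eq:rel} would give $vB=\eta v$ with $v\neq0$. The monomial $\eta$ would then be constant on $C$. This is impossible, because $P$ is irreducible with a two-dimensional Newton polygon.

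For duality, \eqref{eq:dual} shows that $C$ is preserved and that $x\epsilon$ is a null vector of $K^\dagger$. By \eqref{eq:skew}, each $\Omega_{cc}$ changes sign. So $D(x)$ and $\dv\rho$ are preserved.
\end{proof}

Next we compare $\theta$ with the data of Theorem~\ref{thm:geo}. For smooth curves, the divisor computation below is known \cite{GGK,BCdT}. We include a proof that also covers nodes and multiple points at infinity.

\begin{lemma}\label{lem:compare}
Let $G$ be minimal and let $c$ be a leg. Then $x$ can be normalized so that $x_c=1$, and then $D(x)=D_c$. For every region $F$, the class $\Theta_F$ represents $\theta$.
\end{lemma}
\begin{proof}
We use facts (a) and (b) of Section~\ref{sec:min}. By (b), $x_c\neq0$, so we may take $x_c=1$. Then $\rho=\Omega_{cc}$, and $D(x)$ is effective and agrees with $D_c$ at smooth points. Hence $D(x)\geq D_c$.

The differential $dz/\partial_wP$ is regular on $\tC^\circ$ except for simple poles over the nodes, where the adjugate of $K$ vanishes. So $\Omega$ is regular on $\tC^\circ$. By \eqref{eq:rho}, $\dv\rho\geq D(x)+\sigma(D(x))$ on $\tC^\circ$.

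Now take a point at infinity, and use the coordinates of Lemma~\ref{lem:inf}. By that lemma, $w$ is a local coordinate and $\partial_zP\neq0$ at this point. Writing a dot for $\partial_\tau$ as in \eqref{eq:tau}, we have
\[
\rho=\pm\frac{\dot P}{z}\,\frac{dw}{w\,\partial_zP},\qquad \frac{\dot P}{z}=\frac{\dot P_0}{P_0}\cdot\frac{P_0}{z}+O(1).
\]
On $C$, the function $P_0/z=-P_1-zP_2-\cdots$ is regular. Let $\alpha,\overline\alpha$ be the zig-zag paths through $c$. By (a), the only roots of $P_0$ that can depend on $\tau$ are those labeled by $\alpha$ or $\overline\alpha$. Therefore $\rho$ has at most simple poles at $\nu(\alpha)$ and $\nu(\overline\alpha)$, and is regular at the other points at infinity. Altogether,
\[
\dv\rho\ \geq\ D(x)+\sigma(D(x))-\nu(\alpha)-\nu(\overline\alpha)\ \geq\ D_c+\sigma(D_c)-\nu(\alpha)-\nu(\overline\alpha).
\]
The first and last divisors both have degree $2\tilde g-2$, so equality holds throughout. Thus $D(x)=D_c$, and we may take $Y=-\nu(\alpha)$ or $Y=-\nu(\overline\alpha)$.
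\end{proof}

It follows from this lemma and (F2) that a composition of faithful moves and their inverses between minimal graphs preserves $D_c$ whenever $c$ is outer for all of them. Duality preserves $D_c$ and $\nu$, and hence every $\Theta_F$.

\section{Ising spectral data}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $G_0$ and $U_0$ from Proposition~\ref{prop:min}. By (F1), $N=N_{G_0}$. Hence $|E(G_0)|=\Area(N)$ and $\I_G\cong U_0\times\R^d$. The moves also identify the Kasteleyn signs of $G^\square$ and $G_0^\square$.

Fix a region $F$ of $G_0$ and apply Theorem~\ref{thm:geo}. It identifies $U_0\times\{\text{Kasteleyn signs}\}$ with the set of triples $(C,\Theta_F,\nu_0)$ in which the weights $X_{\alpha_1},\dots,X_{\alpha_{k_\alpha}}$ increase strictly for each $\alpha$. By (a) and Lemma~\ref{lem:inf}, a zig-zag weight and a point at infinity on the corresponding side determine each other. So giving such a $\nu_0$ is the same as giving the sets
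\[
\nu(\alpha):=\{\nu_0(\alpha_1),\dots,\nu_0(\alpha_{k_\alpha})\}
\]
subject to the conditions in Data B(c). This proves the bijection and the description of the fibers. By Lemmas~\ref{lem:inv} and~\ref{lem:compare}, $C$ is the spectral curve of $(G,J,[\kappa])$ and $\Theta_F$ represents its spectral class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The pair $(C,\theta)$ is invariant by Lemma~\ref{lem:inv}, and $\theta\in\Prym(C)/\Lambda_C$ by Theorem~\ref{thm:A}.

Let $N=-N$ be an integral polygon. For each pair of opposite sides choose a parallel closed geodesic in $\T$, with no three of these geodesics concurrent. Replace each geodesic by a thin \textit{bundle} of equally spaced parallel copies, as many as the lattice length of the side. The classes of all these curves, suitably oriented, sum to twice a vertex of $N$. So the regions can be two-colored, and we obtain the medial graph of a minimal graph $G_N$ with polygon $N$. Fix a point $o$ outside the bundles, and let $F$ be its region. By Theorem~\ref{thm:geo} and Lemma~\ref{lem:compare}, every pair $(C,\theta)$ in the statement occurs on some $G_N$.

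By Proposition~\ref{prop:min} and Theorem~\ref{thm:GK}, every model is related by moves to a model on some $G_N$. We identify the latter with its triple $(C,\Theta_F,\nu)$. It remains to show that moves can change $\nu$ arbitrarily, and can add any element of $\Lambda_C$ to $\Theta_F$.

\smallskip
\textit{Changing $\nu$.} Two labelings differ by permutations within the bundles. So it suffices to exchange the labels of two adjacent strands of a bundle, and we may assume that their weights are different. Inserting a rung between them creates a cable with $k=2$. Orient it so that our model lies in $U$. By Proposition~\ref{prop:unwind}(2), our model is the unwinding of a model with the rung. Unwind that model again, this time using the cable rotated by a half turn.

The new model on $G_N$ has the same curve and the same weights on all other strands. So it has the same two weights on the lanes, and they now occur in the opposite order. The region $F$ has a boundary leg $c$ on a strand transverse to the lanes. This leg is outer, so $D_c$ and $\Theta_F$ are unchanged. Thus the two labels have been exchanged and nothing else has changed.

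\smallskip
\textit{Changing $\Theta_F$.} Let $p$ be a point at infinity. By the previous step, we may assume that $p=\nu(\alpha)$ for an outermost strand $\alpha$ of its bundle. Translate $\alpha$ away from the bundle and around the torus, until it arrives at the other side of the bundle. This is a sequence of isotopies and Y-$\Delta$ moves, which we may take to occur away from $o$. They preserve $C$ and $\nu$.

During each Y-$\Delta$ move, the region containing $o$ has an outer leg on its boundary, so its class $\Theta$ is unchanged. The strand $\alpha$ passes over $o$ exactly once. By \eqref{eq:shift}, the class then changes by $\pm(p-\sigma(p))$. At the end, a small isotopy of the bundle and a duality bring us back to $G_N$, and the previous step restores $\nu$. Since moves can be reversed, both signs are available. These shifts generate $\Lambda_C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
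(1) By Theorem~\ref{thm:A}, the map is injective if and only if $d=0$. This holds if $G$ is minimal. Conversely, if $d=0$, then only Y-$\Delta$ moves occur in Proposition~\ref{prop:min}, and these preserve minimality.

(2) By Theorem~\ref{thm:A}, we need only decide when the sets $\nu(\alpha)$ exist. For each pair of opposite sides, they amount to a $0$--$1$ matrix whose row sums are the $k_\alpha$ and whose column sums are the multiplicities. The stated condition is the Gale--Ryser criterion \cite{Rys} for such a matrix to exist.

(3) If all $k_\alpha=1$, then $\Gr$ is minimal. For the converse, local moves are faithful and surjective on couplings, so they preserve the set of spectral curves of a graph. On a minimal graph, the model with $\sinh 2J_e=1$ for all $e$ has all $X_\alpha=1$. Its curve therefore has a single point at infinity on each side. By Theorem~\ref{thm:A}, no such curve comes from $G$ if some $k_\alpha>1$.
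\end{proof}

\end{document}
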